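# Conformal invariance of lightlike geodesics and their focal points by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javaloyes and Soares proved that the lightlike geodesics of a pseudo-Finsler metric $L$, and their focal points counted with multiplicity, are preserved up to reparametrization by anisotropic conformal changes $L\mapsto\lambda L$. We deduce this from one substitution in an integral. An explicit bijection $\Psi$ of the space of curves satisfies $E_L\circ\Psi=k\,E_{\lambda L}$, where $E$ is the energy and $k$ is a positive functional. Lightlike geodesics are critical points of energy zero, and at such a point a positive factor only rescales the Hessian. The proof works in every signature and needs no nondegeneracy assumption on the initial submanifold.

## 1. The theorem

### Setting

Let $M$ be a manifold and let $A\subset TM\setminus 0$ be open and invariant under positive scalings. A *pseudo-Finsler metric* is a smooth, positively 2-homogeneous function $L:A\to\mathbb R$ whose fundamental tensor
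$$g_v(u,w)=\tfrac12\,\partial_r\partial_s L(v+ru+sw)\big|_{r=s=0}$$
is nondegenerate for every $v\in A$. A smooth curve $c$ is *admissible* if $\dot c$ lies in $A$, and *lightlike* if moreover $L(\dot c)\equiv0$. A vector $v\in A\cap T_pM$ is *orthogonal* to a submanifold $P\ni p$ if $g_v(v,\cdot)$ vanishes on $T_pP$.

Let $\nabla$ be the Chern connection of $L$ and $R$ its curvature. A prime denotes the covariant derivative along a curve $\gamma$ with reference vector $\dot\gamma$. For $v$ orthogonal to $P$ and $u,w\in T_pP$, put $\mathrm{II}^P_v(u,w)=g_v(\nabla^v_uY,v)$, where $Y$ is any extension of $w$ tangent to $P$.

Let $\gamma:[a,b]\to M$ be a geodesic orthogonal to $P$ at $\gamma(a)$. A *$P$-Jacobi field* is a solution of $J''=R_{\dot\gamma}(\dot\gamma,J)\dot\gamma$ which at $t=a$ satisfies
$$J\in TP,\qquad g_{\dot\gamma}(J',w)+\mathrm{II}^P_{\dot\gamma}(J,w)=0\quad\text{for all }w\text{ tangent to }P. \tag{1}$$
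If $\gamma$ ends orthogonally on a submanifold $Q$, and $J$ also satisfies (1) for $Q$ at $t=b$, then $J$ is a *$(P,Q)$-Jacobi field*. The *multiplicity* of $t_0\in(a,b]$ is the dimension of the space of $P$-Jacobi fields vanishing at $t_0$. The instant $t_0$ is *$P$-focal* if its multiplicity is positive.

When $g_{\dot\gamma(a)}$ is nondegenerate on $T_{\gamma(a)}P$, the normal second fundamental form $\mathcal S^P$ is defined and satisfies $g(\mathcal S^Pu,w)=-\mathrm{II}^P(u,w)$ [4, §3.1]. Then (1) is exactly the condition $\tan J'(a)=\mathcal S^P(J(a))$ used in [5].

Throughout, $\lambda:A\to(0,\infty)$ is smooth and positively 0-homogeneous, and both $L$ and $\lambda L$ are pseudo-Finsler metrics. Let $\bar g$ be the fundamental tensor of $\lambda L$. If $L(v)=0$, the product rule gives $\bar g_v(v,\cdot)=\lambda(v)g_v(v,\cdot)$, and $\bar g_v=\lambda(v)g_v$ on the kernel of this covector. So for lightlike vectors, orthogonality to $P$, and nondegeneracy of an orthogonal $P$, mean the same for both metrics.

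**Theorem 1.** *Let $\gamma:[a,b]\to M$ be a lightlike geodesic of $\lambda L$. Let $\varphi:[\tilde a,\tilde b]\to[a,b]$ be a reparametrization with $\dot\varphi=\lambda(\dot\gamma\circ\varphi)$, and put $\tilde\gamma=\gamma\circ\varphi$.*

*(a) The curve $\tilde\gamma$ is a lightlike geodesic of $L$.*

*(b) Let $P$ be any submanifold orthogonal to $\gamma$ at $\gamma(a)$. An instant $\mu_0\in(\tilde a,\tilde b]$ is $P$-focal for $(\tilde\gamma,L)$ if and only if $\varphi(\mu_0)$ is $P$-focal for $(\gamma,\lambda L)$, and the multiplicities are equal.*

### Previous work

For Lorentzian metrics and a factor depending only on the point, (a) is classical. Minguzzi and Sánchez [6, Theorem 2.36] treat conjugate points in that setting. For Lorentz–Finsler metrics, Javaloyes and Sánchez [3, §6] note that invariance of the first conjugate point follows from causality.

The general theorem, for nondegenerate $P$, is due to Javaloyes and Soares [5, Proposition 3.4 and Theorem 3.8]. Theirs is the only proof I know in this generality. They compute the first and second variations of the $\lambda L$-energy in terms of the connection and curvature of $L$ and two gradients of $\lambda$. From these they derive a transformed Jacobi equation and its boundary conditions. They then correct each reparametrized Jacobi field by solving a boundary value problem, and prove that the resulting map is injective.

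Another natural route is to reparametrize families of lightlike geodesics. This is familiar in Hamiltonian optics, where rays depend only on the zero set of the Hamiltonian [7]. Inagaki, Javaloyes and Marçal [2] recently used such families, together with (a), to compare null flag curvatures. To reach (b) this way, one first proves (a). One must then realize the relevant Jacobi fields by families of geodesics that are both lightlike and orthogonal to $P$, and control their components along $\dot\gamma$.

### What is new

The contribution is the proof in Section 3, which rests on the exact identity (3). We reparametrize *all* admissible curves, lightlike or not, on a fixed parameter interval. Parts (a) and (b) then become the linear and quadratic terms of one Taylor expansion.

The proof compares no connections, curvatures, geodesic equations or Jacobi equations. It uses no Gauss lemma, no families of lightlike geodesics, no quotient by $\dot\gamma$ and no boundary value problem. Its only input is the usual variational description of geodesics and Jacobi fields of a single metric, which [5] also uses.

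It also gives slightly more than [5]. The submanifold $P$ may be degenerate, and the two full index forms are isomorphic up to a positive constant (Theorem 4).

The time change (2) is a normalized Sundman integral. Barutello, Ortega and Verzini [1] use such an integral as a non-local change of variables in the action of the Kepler problem. To my knowledge, identity (3) and its use for conformal invariance are new.

## 2. Standard facts about one metric

Fix submanifolds $P$ and $Q$, which may be points. Let $\Omega$ be the set of admissible curves $c:[0,1]\to M$ with $c(0)\in P$ and $c(1)\in Q$, and put
$$E_L(c)=\frac12\int_0^1L(\dot c)\,dt .$$
A *variation* of $\gamma\in\Omega$ is a family $\gamma_s\in\Omega$, smooth in $(s,t)$, with $\gamma_0=\gamma$. Its *field* is $W=\partial_s\gamma_s|_{s=0}$. Let $T_\gamma\Omega$ be the vector space of smooth fields along $\gamma$ that are tangent to $P$ and $Q$ at the respective ends. No manifold structure on $\Omega$ is needed.

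- **(F0)** The fields of variations of $\gamma$ are exactly the elements of $T_\gamma\Omega$.
- **(F1)** We have $\frac{d}{ds}E_L(\gamma_s)|_{s=0}=0$ for every variation if and only if $\gamma$ is a geodesic of $L$ orthogonal to $P$ and $Q$.
- **(F2)** In that case there is a symmetric bilinear form $I_L$ on $T_\gamma\Omega$, the *index form*, with $\frac{d^2}{ds^2}E_L(\gamma_s)|_{s=0}=I_L(W,W)$ for every variation. Its kernel is the space of $(P,Q)$-Jacobi fields.

See [4, §3] for nondegenerate $P$ and $Q$. The usual proof does not need nondegeneracy, and we recall it in the Appendix.

## 3. The proof

For $c\in\Omega$ define
$$k(c)=\int_0^1\frac{d\tau}{\lambda(\dot c(\tau))},\qquad \sigma_c(t)=\frac1{k(c)}\int_0^t\frac{d\tau}{\lambda(\dot c(\tau))},\qquad \Psi(c)=c\circ\sigma_c^{-1}. \tag{2}$$
Then $k(c)>0$ and $\sigma_c$ is an increasing diffeomorphism of $[0,1]$, so $\Psi(c)\in\Omega$.

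**Lemma 2.** *For every $c\in\Omega$,*
$$\boxed{\,E_L(\Psi(c))=k(c)\,E_{\lambda L}(c).\,} \tag{3}$$
*The map $\Psi:\Omega\to\Omega$ is bijective, and its inverse is given by (2) with $1/\lambda$ in place of $\lambda$.*

*Proof.* Write $\hat c=\Psi(c)$, $k=k(c)$ and $\sigma=\sigma_c$. From $c=\hat c\circ\sigma$ and $\dot\sigma=1/(k\lambda(\dot c))$ we get
$$\dot{\hat c}\circ\sigma=k\,\lambda(\dot c)\,\dot c. \tag{4}$$
Substitute $u=\sigma(t)$. Since $L$ is 2-homogeneous,
$$\int_0^1L(\dot{\hat c})\,du=\int_0^1k^2\lambda(\dot c)^2L(\dot c)\,\frac{dt}{k\lambda(\dot c)}=k\int_0^1\lambda(\dot c)L(\dot c)\,dt .$$
This is (3).

Since $\lambda$ is 0-homogeneous, the same substitution gives $\int_0^{\sigma(t)}\lambda(\dot{\hat c})\,du=t/k$. So the time change built from $\hat c$ and $1/\lambda$ is $\sigma^{-1}$, and the corresponding map sends $\hat c$ to $\hat c\circ\sigma=c$. Exchanging $\lambda$ and $1/\lambda$ shows that the other composition is also the identity. ∎

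The next lemma is the chain rule for $\Psi$.

**Lemma 3.** *Let $\gamma\in\Omega$ and $\hat\gamma=\Psi(\gamma)$. Then $\Psi$ maps the variations of $\gamma$ bijectively onto those of $\hat\gamma$. On their fields it induces a linear isomorphism $T_\gamma\Omega\to T_{\hat\gamma}\Omega$, written $W\mapsto\hat W$.*

*Proof.* Let $\gamma_s$ be a variation with field $W$. The function $\sigma_{\gamma_s}(t)$ is smooth in $(s,t)$ and has positive $t$-derivative. By the inverse function theorem, $\Psi(\gamma_s)$ is a variation of $\hat\gamma$. Call its field $\hat W$, and put
$$\rho_W(t)=\partial_s\big|_{s=0}\int_0^t\frac{d\tau}{\lambda(\dot\gamma_s)} .$$
In coordinates, $\partial_s\lambda(\dot\gamma_s)|_{s=0}=\lambda_{x^i}W^i+\lambda_{v^i}\dot W^i$. Hence $\rho_W$ depends only on $W$, and linearly. Differentiating $\gamma_s=\Psi(\gamma_s)\circ\sigma_{\gamma_s}$ at $s=0$ and using (4) gives
$$W=\hat W\circ\sigma_\gamma+\big(\rho_W-\rho_W(1)\,\sigma_\gamma\big)\,\lambda(\dot\gamma)\,\dot\gamma. \tag{5}$$
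By (F0), $W\mapsto\hat W$ is therefore a well-defined linear map on $T_\gamma\Omega$. By Lemma 2 the same argument applies to $\Psi^{-1}$, which gives the inverse map on variations and hence on fields. ∎

**Theorem 4.** *Let $\gamma\in\Omega$ be a lightlike geodesic of $\lambda L$ orthogonal to $P$ and $Q$. Then $\hat\gamma=\Psi(\gamma)$ is a lightlike geodesic of $L$ orthogonal to $P$ and $Q$, and*
$$I_L(\hat V,\hat W)=k(\gamma)\,I_{\lambda L}(V,W)\qquad\text{for all }V,W\in T_\gamma\Omega. \tag{6}$$
*In particular, $J\mapsto\hat J$ is an isomorphism from the $(P,Q)$-Jacobi fields of $(\gamma,\lambda L)$ onto those of $(\hat\gamma,L)$.*

*Proof.* Let $\gamma_s$ be a variation with field $W$. Since $\gamma$ is lightlike, $E_{\lambda L}(\gamma)=0$. So (F1) and (F2) for $\lambda L$ give
$$E_{\lambda L}(\gamma_s)=\tfrac12s^2\,I_{\lambda L}(W,W)+O(s^3).$$
Multiply by $k(\gamma_s)=k(\gamma)+O(s)$ and use (3):
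$$E_L(\Psi(\gamma_s))=\tfrac12s^2\,k(\gamma)\,I_{\lambda L}(W,W)+O(s^3). \tag{7}$$
Every variation of $\hat\gamma$ has the form $\Psi(\gamma_s)$, and (7) has no linear term. By (F1), $\hat\gamma$ is a geodesic of $L$ orthogonal to $P$ and $Q$. It is lightlike by (4).

By (F2), the quadratic term of (7) gives $I_L(\hat W,\hat W)=k(\gamma)I_{\lambda L}(W,W)$. Polarization gives (6). As $k(\gamma)>0$, the isomorphism $W\mapsto\hat W$ carries $\ker I_{\lambda L}$ onto $\ker I_L$. By (F2), these kernels are the spaces of $(P,Q)$-Jacobi fields. ∎

**Proof of Theorem 1.** Fix $\mu_0\in(\tilde a,\tilde b]$, and put $t_0=\varphi(\mu_0)$ and $Q=\{\gamma(t_0)\}$. Let $c(t)=\gamma(a+(t_0-a)t)$ for $t\in[0,1]$. The derivative of $\varphi^{-1}$ is $1/\lambda(\dot\gamma)$, so (2) gives
$$\Psi(c)(u)=\tilde\gamma\big(\tilde a+(\mu_0-\tilde a)u\big).$$
Increasing affine changes of parameter preserve geodesics and $P$-Jacobi fields, so we may apply Theorem 4 to $c$.

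Taking $\mu_0=\tilde b$ and $P=\{\gamma(a)\}$ gives (a). For (b), note that $Q$ is a point, so the $(P,Q)$-Jacobi fields are the $P$-Jacobi fields vanishing at the final instant. Jacobi fields on a subinterval extend uniquely to the whole geodesic. Hence the two isomorphic spaces in Theorem 4 have as their dimensions the multiplicities of $t_0$ and $\mu_0$. ∎

**Remark.** Formula (5) shows that corresponding Jacobi fields differ, after reparametrization, by a multiple of $\dot\gamma$ that vanishes at both ends. This recovers [5, Lemma 3.7]. The correction term found there by solving a differential equation comes from differentiating the time change.

## Appendix: proof of (F0)–(F2)

This is the standard argument for a single metric. The factor $\lambda$ does not appear.

**(F0).** The field of a variation clearly lies in $T_\gamma\Omega$. For the converse, choose a Riemannian metric $h_0$ on $M$ that is Euclidean in a submanifold chart for $P$ near $\gamma(0)$. Choose $h_1$ likewise for $Q$ near $\gamma(1)$, and put $h_t=(1-t)h_0+th_1$. For $V,W\in T_\gamma\Omega$ set
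$$c_{r,s}(t)=\exp^{h_t}_{\gamma(t)}\big(rV(t)+sW(t)\big).$$
For small $(r,s)$ these curves join $P$ to $Q$. They are admissible because $A$ is open and $[0,1]$ is compact. So any two elements of $T_\gamma\Omega$ are the fields of a two-parameter variation.

**(F1).** For a smooth family $c$ of curves in $\Omega$, let $D_t,D_r,D_s$ denote the Chern covariant derivatives with reference vector $\dot c=\partial_tc$. We use three basic properties [4, §§2.2, 2.3 and 2.6].

1. The connection is torsion-free: $D_s\dot c=D_t\partial_sc$, and likewise for $r$.
2. The product rule holds for derivatives of $g_{\dot c}(X,\dot c)$, because the Cartan tensor vanishes when one argument is the reference vector.
3. Along a geodesic $\gamma$ of the family, $(D_tD_r-D_rD_t)\dot c=R_{\dot\gamma}(\dot\gamma,\partial_rc)\dot\gamma$.

Since $L(\dot c)=g_{\dot c}(\dot c,\dot c)$, properties 1 and 2 give
$$\partial_sE_L(c)=\int_0^1g_{\dot c}(D_t\partial_sc,\dot c)\,dt=\Big[g_{\dot c}(\partial_sc,\dot c)\Big]_0^1-\int_0^1g_{\dot c}(\partial_sc,D_t\dot c)\,dt. \tag{8}$$
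This vanishes at a geodesic orthogonal to $P$ and $Q$. Conversely, suppose it vanishes at $\gamma$ for all variations. Fields vanishing at both ends give $D_t\dot\gamma=0$, since $g_{\dot\gamma}$ is nondegenerate. Arbitrary fields in $T_\gamma\Omega$ then give orthogonality.

**(F2).** Let $\gamma$ be such a geodesic, and let $c_{r,s}$ be a two-parameter variation with fields $V=\partial_rc$ and $W=\partial_sc$ at $r=s=0$. Differentiate (8) in $r$. Along $\gamma$ we have $D_t\dot c=0$, and properties 1 and 3 give $D_rD_t\dot c=V''-R_{\dot\gamma}(\dot\gamma,V)\dot\gamma$. At the ends, $g_{\dot\gamma}(D_r\partial_sc,\dot\gamma)=\mathrm{II}(V,W)$, where $\mathrm{II}$ stands for $\mathrm{II}^P_{\dot\gamma(0)}$ or $\mathrm{II}^Q_{\dot\gamma(1)}$. Hence
$$\partial_r\partial_sE_L(c)\big|_{r=s=0}=\Big[g_{\dot\gamma}(V',W)+\mathrm{II}(V,W)\Big]_0^1-\int_0^1g_{\dot\gamma}\big(V''-R_{\dot\gamma}(\dot\gamma,V)\dot\gamma,\,W\big)\,dt .$$
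Define $I_L(V,W)$ to be the right-hand side. It is bilinear, and it is symmetric because mixed partial derivatives commute. Taking $c_{r,s}=\gamma_{r+s}$ gives $\frac{d^2}{ds^2}E_L(\gamma_s)|_{s=0}=I_L(W,W)$.

Every $(P,Q)$-Jacobi field lies in the kernel of $I_L$, by the displayed formula. Conversely, let $V$ lie in the kernel. Fields $W$ vanishing at both ends give the Jacobi equation for $V$. Arbitrary $W\in T_\gamma\Omega$ then give condition (1) at both ends. ∎
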